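\documentclass{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\rd}{\R^d}
\newcommand{\sph}{S^{d-1}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\llc}{\mathbin{\hbox{\vrule height 7pt\vrule width6pt height 0.4pt depth0pt}}}

\begin{document}
\title{Uniqueness of Legendrian cycles and the area formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of J.~Fu that a compactly supported Legendrian cycle in $\rd\times\sph$ is determined by its restriction to the Gauss curvature form. The cycle is mapped to the space of hyperplanes, and the coordinates of the base point are then restored one at a time. The same tools yield the theorem of Rataj and Z\"ahle on full-dimensional cycles and the surface area form. The proofs rest on the area formula and need no slicing, no decomposition of currents and no Constancy theorem.
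\end{abstract}

\maketitle

\section{Introduction}
The curvature integrals of a smooth body in $\rd$ are integrals of universal differential forms over its unit normal bundle. For many singular sets the bundle can be replaced by a rectifiable current, the normal cycle; see \cite{Z86} for sets with positive reach, \cite{Fu94,Ni11} for subanalytic sets and \cite{PR13} for d.c.\ domains. Normal cycles are examples of Legendrian cycles (Definition~\ref{LC}). They are often constructed as limits, and a uniqueness theorem is then needed to see that the approximation chosen does not matter.

The basic result of this kind is due to Fu \cite[Theorem~4.1]{Fu89}: a Legendrian cycle with compact support vanishes if its restriction to the Gauss curvature form does. Fu deduced it from a theorem on Lagrangian cycles, which was later extended by Jerrard \cite{Je10}. Nicolaescu \cite{Ni11} shortened the argument for subanalytic currents. Rataj and Z\"ahle \cite{RZ15} gave a direct proof in the general case, and found a companion theorem for the surface area form. They describe the tangent spaces by principal curvatures \cite{RZ05}, slice the cycle, and split a slice into indecomposable components. Two applications of a theorem of Hardt \cite{Ha77} confine a component to an affine subspace or to a sphere, where the Constancy theorem identifies it.

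In this note both theorems of \cite{RZ15} are proved without any of these steps. Instead of slices we consider images of the whole cycle. Section~\ref{S-C} contains two simple facts about them. First, if a proper mapping is degenerate on a cycle, then the image of the cycle is zero even after one more function is appended to the mapping. Second, if an image is zero, then almost every nondegenerate point is cancelled by another one with the same image and the same image tangent space. In Section~\ref{S-Gauss} we apply this to
$$(x,n)\mapsto(n,\,x\cdot n,\,x_1,\ldots,x_j),\qquad j=0,\ldots,d.$$
For these mappings the Legendrian property excludes cancellation. Hence degeneracy passes from each mapping to the next, and Fu's theorem follows because the last one is an embedding. The surface area form is treated in Section~\ref{S-area}. The Lagrangian theorems of \cite{Fu89,Je10} are not reproved here.

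Several ingredients have a history. Lemma~\ref{L-zero} is the integration step from the usual proof of the Poincar\'e lemma. It is classical that a Legendrian submanifold can be recovered from the tangent spaces of its front \cite[Appendix~4]{Ar89}, and the front $(n,x\cdot n)$ underlies Bernig's support function of a Legendrian cycle \cite{Be06}. Uniqueness of the tangent space of a rectifiable image is used in a similar way in \cite[Proposition~5.2]{RZ15}. The set of maximal rank and the great spheres in Section~\ref{S-area} are also taken from \cite{RZ15}. What seems to be new is the use of the intermediate mappings, with a cancellation argument in place of the analysis of slices.

\section{Legendrian cycles}  \label{S-LC}
Our notation for currents follows \cite{Fe69}. Let $k\geq1$. A locally integer-multiplicity rectifiable $k$-current $T$ in $\R^N$ acts on test forms by
\begin{equation} \label{repres}
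T(\phi)=\int_{W}i(w)\,\langle a(w),\phi(w)\rangle\,\Ha^k(dw).
\end{equation}
Up to a null set, which we discard, the data have the following properties \cite[\S3.2.29, \S4.1.28]{Fe69}. The set $W\subset\spt T$ is a countable disjoint union of Borel sets $W_l$, each lying in a $k$-dimensional $C^1$ submanifold $M_l$. For $w\in W_l$, the unit $k$-vector $a(w)$ orients the subspace
$$\tau(w):=\Tan(M_l,w).$$
The functions $a$ and $i$ are Borel, and $i$ is integer-valued, nowhere zero and summable over bounded subsets of $W$.

Any such $W$ is called a {\it carrier} of $T$. Removing a Borel null set from a carrier gives another carrier, and $T=0$ if and only if $W$ is null. Unless another measure is named, ``null'' and ``almost all'' refer to $\Ha^k$. Formula \eqref{repres} makes sense for every smooth form whose support meets $\spt T$ in a compact set. If $\partial T=0$, multiplication by a cut-off function shows that $T(d\psi)=0$ for all $(k-1)$-forms $\psi$ of this kind.

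In $\rd\times\rd$ we use the projections $\pi_0(x,n)=x$, $\pi_1(x,n)=n$ and the contact form $\alpha=\sum_jn_j\,dx_j$. In this setting we always put $k=d-1$ and assume $d\geq2$. (For $d=1$ the forms $\varphi_0$, $\varphi_{d-1}$ below are functions without zeros on $\R\times S^0$, and both theorems are trivial.)

\begin{definition} \label{LC} \rm
A locally integer-multiplicity rectifiable $(d-1)$-current $T$ in $\rd\times\rd$ is a {\it Legendrian cycle} if
$$\spt T\subset\rd\times\sph,\qquad\partial T=0,\qquad T\llc\alpha=0.$$
\end{definition}

We need only the following well-known information on the tangent spaces.

\begin{lemma} \label{L-tan}
A Legendrian cycle has a carrier $W$ such that for all $(x,n)\in W$ the space $\tau=\tau(x,n)$ satisfies
\begin{equation} \label{perp}
\tau\subset n^\perp\times n^\perp
\end{equation}
and, for all $z\in n^\perp$,
\begin{equation} \label{lagr}
(z,0)\in\tau\iff z\perp\pi_1\tau,\qquad (0,z)\in\tau\iff z\perp\pi_0\tau.
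\end{equation}
\end{lemma}

\begin{proof}
By \eqref{repres}, a form $\beta$ of degree at most $k$ with $T\llc\beta=0$ vanishes on almost all the spaces $\tau$. This applies to $\alpha$. The differential of $|n|^2$ also vanishes on almost all $\tau$, since $|n|^2$ is constant on $W$. Thus \eqref{perp} holds almost everywhere. If $k\geq2$, then
$$T(d\alpha\wedge\psi)=T(d(\alpha\wedge\psi))+T(\alpha\wedge d\psi)=0$$
for all test forms $\psi$ of degree $k-2$. So $d\alpha$ vanishes on almost all $\tau$, which is trivially true for $k=1$ as well. Up to sign, $d\alpha$ is the bilinear form $((u,v),(u',v'))\mapsto u\cdot v'-u'\cdot v$, which is nondegenerate on the $2k$-dimensional space $n^\perp\times n^\perp$. As $\dim\tau=k$, the annihilator of $\tau$ in this space is $\tau$ itself. This gives \eqref{lagr}.
\end{proof}

\section{Cancellation in images of cycles}  \label{S-C}
In this section $T$ is any current in $\R^N$ of the form \eqref{repres}, and $W$ is any of its carriers. For a smooth mapping $F$ from $\R^N$ to a Euclidean space put
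$$J_F(w):=|\bw_kDF(w)\,a(w)|,\qquad \Reg F:=\{w\in W:\,J_F(w)>0\}.$$
Thus $w\in\Reg F$ means that $DF(w)$ is injective on $\tau(w)$. The area formula \cite[\S3.2.20]{Fe69} states that
\begin{equation} \label{area}
\int_WhJ_F\,d\Ha^k=\int\sum_{w\in W\cap F^{-1}\{y\}}h(w)\;\Ha^k(dy)
\end{equation}
for every Borel function $h$ such that $h\geq0$ or $hJ_F$ is summable. If $F$ is proper on $\spt T$, the image of $T$ is defined by $F_\#T(\omega)=T(F^\#\omega)$.

\begin{lemma} \label{L-zero}
Let $f:\R^N\to\R^q$ and $g:\R^N\to\R$ be smooth, let $f$ be proper on $\spt T$, and put $F=(f,g)$. If $\partial T=0$ and $\Reg f$ is null, then $F_\#T=0$.
\end{lemma}

\begin{proof}
Let $\omega$ be a test $k$-form on $\R^q\times\R$, with coordinates $(y,t)$. Let $\sum_Ic_I\,dt\wedge dy_I$ be the sum of its terms containing $dt$, and set
$$\eta:=\sum_I\Big(\int_0^tc_I(y,s)\,ds\Big)dy_I.$$
Then $\omega-d\eta$ contains no $dt$. Its pull-back under $F$ is therefore a combination of the forms $df_{j_1}\wedge\dots\wedge df_{j_k}$, and these vanish on $\tau(w)$ for $w\notin\Reg f$. Further, $\eta=0$ for $y$ outside a compact set, so the support of $F^\#\eta$ meets $\spt T$ in a compact set. Hence $T(F^\#\omega)=T(dF^\#\eta)=0$.
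\end{proof}

\begin{lemma} \label{L-twin}
Let $F$ be smooth and proper on $\spt T$, and let $F_\#T=0$. Then for almost every $w\in\Reg F$ there is a point $w'\in W$ with
\begin{equation} \label{twin}
w'\neq w,\qquad F(w')=F(w),\qquad DF(w')\tau(w')=DF(w)\tau(w).
\end{equation}
\end{lemma}

\begin{proof}
For $w\in\Reg F$ consider the nonzero $k$-vector
$$b(w):=i(w)\,J_F(w)^{-1}\,\bw_kDF(w)\,a(w),$$
and write $R_y:=\Reg F\cap F^{-1}\{y\}$. By \eqref{area} and properness, $y\mapsto\sum_{w\in R_y}|b(w)|$ is locally $\Ha^k$-summable, and
$$0=T(F^\#\omega)=\int\Big\langle\sum_{w\in R_y}b(w),\,\omega(y)\Big\rangle\,\Ha^k(dy)$$
for all test forms $\omega$. So for almost all $y$ the sum vanishes, and then $R_y$ is not a single point.

Each point of $W_l\cap\Reg F$ has a neighbourhood in $M_l$ which is embedded by $F$. For every $l$ choose countably many of these neighbourhoods covering $W_l\cap\Reg F$. Their images are $k$-dimensional $C^1$ submanifolds, and any two such submanifolds have the same tangent space at almost all common points (namely, at the density points of the intersection). Hence, for almost all $y$, the space $DF(w)\tau(w)$ is the same for all $w\in R_y$.

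Finally, by \eqref{area}, the points of $\Reg F$ which are mapped into the two exceptional null sets form a null set.
\end{proof}

\section{Gauss curvature form}  \label{S-Gauss}
The Gauss curvature form $\varphi_0$ on $\rd\times\rd$ is defined by
$$\langle(u_1,v_1)\wedge\dots\wedge(u_k,v_k),\varphi_0(x,n)\rangle=\frac{\det(v_1,\ldots,v_k,n)}{\Ha^k(\sph)}.$$
For a Legendrian cycle $T$, the restriction $T\llc\varphi_0$ is the measure with density $i\langle a,\varphi_0\rangle$ with respect to $\Ha^k\llc W$. In view of \eqref{perp},
\begin{equation} \label{deg}
T\llc\varphi_0=0\iff\dim\pi_1\tau(w)<k\ \text{ for almost all }w\in W.
\end{equation}

\begin{theorem}[{Fu \cite[Theorem~4.1]{Fu89}; \cite[Theorem~4.2]{RZ15}}] \label{T-Gauss}
If a Legendrian cycle $T$ has compact support and $T\llc\varphi_0=0$, then $T=0$.
\end{theorem}

\begin{proof}
Take $W$ from Lemma~\ref{L-tan} and put
$$F_j(x,n):=(n,\,x\cdot n,\,x_1,\ldots,x_j),\qquad j=0,\ldots,d.$$
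These mappings are proper on the compact set $\spt T$, and \eqref{perp} gives
\begin{equation} \label{DF}
DF_j(x,n)(u,v)=(v,\,x\cdot v,\,u_1,\ldots,u_j),\qquad(u,v)\in\tau(x,n).
\end{equation}
We show by induction that every $\Reg F_j$ is null. This proves the theorem, since $\Reg F_d=W$. The case $j=0$ follows from \eqref{deg} and \eqref{DF}.

Suppose that $\Reg F_{j-1}$ is null and $\Reg F_j$ is not. Then $(F_j)_\#T=0$ by Lemma~\ref{L-zero}, and Lemma~\ref{L-twin} provides points $w=(x,n)\in\Reg F_j$ and $w'=(x',n')\in W$ satisfying \eqref{twin} for $F_j$. Let $z:=x-x'$. The first two conditions in \eqref{twin} say that
$$n'=n,\qquad z\neq0,\qquad z\cdot n=0,\qquad z_1=\dots=z_j=0.$$
By the third condition and \eqref{DF}, for each $(u,v)\in\tau(w)$ there is $(u',v')\in\tau(w')$ with $v'=v$ and $x'\cdot v'=x\cdot v$. Thus $z\perp\pi_1\tau(w)$, and \eqref{lagr} yields $(z,0)\in\tau(w)$. But $DF_j(w)(z,0)=0$ by \eqref{DF}, which contradicts $w\in\Reg F_j$.
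\end{proof}

\begin{remark} \rm
Applied to a difference, the theorem shows that two compactly supported Legendrian cycles $S,T$ with $S\llc\varphi_0=T\llc\varphi_0$ coincide. Compactness was used only to make the mappings $F_j$ proper. It cannot be omitted, as the cycle given by integration over $n^\perp\times\{n\}$ shows.
\end{remark}

\section{Surface area form}  \label{S-area}
The surface area form $\varphi_{d-1}$ is defined by
$$\langle(u_1,v_1)\wedge\dots\wedge(u_k,v_k),\varphi_{d-1}(x,n)\rangle=\det(u_1,\ldots,u_k,n).$$
As in \eqref{deg}, a Legendrian cycle satisfies $T\llc\varphi_{d-1}=0$ if and only if $\dim\pi_0\tau(w)<k$ almost everywhere. This holds for the cycle given by $\{0\}\times\sph$, so a uniqueness theorem requires a further hypothesis. Let $\rho(x,n):=(x,-n)$.

\begin{definition}[{\cite[Definition~5.5]{RZ15}}] \rm
A Legendrian cycle $T$ is {\it full-dimensional} if the measures $\|T\|$ and $\|\rho_\#T\|$ are mutually singular.
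\end{definition}

Since $\rho$ is an isometry, in this case there is a Borel set $B$ such that $W\setminus B$ and $W\cap\rho(B)$ are null. Replacing $W$ by $(W\cap B)\setminus\rho(B)$, we obtain a carrier as in Lemma~\ref{L-tan} with
\begin{equation} \label{fd}
W\cap\rho(W)=\emptyset.
\end{equation}

In the next theorem the support need not be compact. For the mappings used in its proof the Legendrian property does not exclude cancellation, but it determines the cancelling point.

\begin{theorem}[{Rataj and Z\"ahle \cite[Theorem~5.6]{RZ15}}] \label{T-area}
If a Legendrian cycle $T$ is full-dimensional and $T\llc\varphi_{d-1}=0$, then $T=0$.
\end{theorem}

\begin{proof}
Suppose that $T\neq0$, and take $W$ as in \eqref{fd}. Let $m$ be the largest integer for which $A:=\{w\in W:\,\dim\pi_0\tau(w)=m\}$ is not null. By assumption, $r:=k-m\geq1$. For an $r\times d$ matrix $P$ put
$$G_P(x,n):=(x,Pn).$$
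Without its last coordinate, $G_P$ is still proper on $\rd\times\sph$, and its differential has rank at most $m+r-1<k$ on almost all $\tau(w)$. Hence $(G_P)_\#T=0$ for every $P$, by Lemma~\ref{L-zero}. We equip the space of matrices with the standard Gaussian measure $\gamma$.

Let $w=(x,n)\in A$. The space $V(w):=(\pi_0\tau(w))^\perp$ has dimension $r+1$ and contains $n$. By \eqref{lagr}, $w\in\Reg G_P$ if and only if $P$ is injective on the $r$-dimensional space $V(w)\cap n^\perp$, and this is so for $\gamma$-almost all $P$. For such $P$,
$$L(w,P):=V(w)\cap\ker P$$
is a line not perpendicular to $n$, so $n+L(w,P)$ meets $\sph$ in exactly one point $s(w,P)$ other than $n$. If $w'$ satisfies \eqref{twin} for $G_P$, then $w'=(x,n')$ with $n'\neq n$, $Pn'=Pn$ and $\pi_0\tau(w')=\pi_0\tau(w)$. The last equality and \eqref{perp} give $n'\in V(w)$, whence $n'=s(w,P)$. Lemma~\ref{L-twin} therefore shows that
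\begin{equation} \label{second}
(x,s(w,P))\in W
\end{equation}
for every $P$ and almost every $w\in A\cap\Reg G_P$.

All these conditions are Borel in $(w,P)$. By Fubini's theorem we can fix $w=(x,n)\in A$ such that \eqref{second} holds for $\gamma$-almost all $P$. As $\gamma$ is invariant under $P\mapsto PQ$ for orthogonal $Q$, the line $L(w,P)$ is uniformly distributed among the lines through the origin in $V(w)$. Let $\Sigma$ be the unit sphere of $V(w)$. The stereographic projection $s\mapsto\R(s-n)$ is a diffeomorphism of $\Sigma\setminus\{n\}$ onto the set of those lines which are not perpendicular to $n$, and it sends $s(w,P)$ to $L(w,P)$. Since $r\geq1$, it follows that $(x,s)\in W$ for $\Ha^r$-almost all $s\in\Sigma$. A subset of $\Sigma$ of full measure contains two antipodal points, and this contradicts \eqref{fd}.
\end{proof}

\begin{remark} \rm
We never used that the multiplicity $i$ is an integer. Theorems~\ref{T-Gauss} and~\ref{T-area} thus hold, with the same proofs, for rectifiable Legendrian cycles with real multiplicities and locally finite mass.
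\end{remark}

\end{document}
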